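\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\iid}{i.i.d.}

\title[Exponential tails and nearly optimal entropy]{Finitary codings with exponential tails from sources of nearly optimal entropy}
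\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the \iid\ processes from which the sub-critical Ising model on $\Z^d$, $d\ge2$, can be coded with finite expected coding volume. They are exactly those whose entropy is strictly larger than that of the model, and each of them admits a coding whose radius has exponential tails. The existence part is general: a finite-valued finitary factor of some \iid\ process with exponential tails is a finitary factor with exponential tails of every \iid\ process of larger entropy. The same holds for finite expected coding volume. This answers questions of Spinka and of Meyerovitch and Spinka.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

By a \emph{process} we mean a stationary random field on $\Z^d$, $d\ge1$, with values in a standard Borel space. A \emph{coding} from a process $Y$, called the \emph{source}, to a countable-valued process $X$ is a measurable map $\varphi$ which commutes with translations and for which $\varphi(Y)$ has the law of $X$. We then take $X=\varphi(Y)$.

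Let $B(v,r):=\{u\in\Z^d:\|u-v\|_\infty\le r\}$. The \emph{coding radius} $R_v$ at $v$ is the least integer $r\ge0$ for which the conditional law of $X_v$ given $Y|_{B(v,r)}$ is a point mass. We write $R:=R_\zero$. If $R<\infty$ almost surely, then $X$ is a \emph{finitary factor} of $Y$. By a \emph{tail condition} we mean any one of the following:
\begin{align*}
(\mathrm E_\alpha)&\quad \Pr(R>r)\le Ce^{-cr^\alpha}\text{ for some $C,c>0$ and all $r\ge 0$}, &&0<\alpha\le1,\\
(\mathrm M_p)&\quad \E R^p<\infty, &&d\le p<\infty.
\end{align*}
The strongest of these, $(\mathrm E_1)$, is called \emph{exponential tails}. The weakest, $(\mathrm M_d)$, is called \emph{finite expected coding volume}. We denote by $h(X)$ the entropy per site of $X$. For an \iid\ process $Y$ this is the Shannon entropy $H(Y_\zero)$, which is infinite unless $Y_\zero$ is purely atomic.

Our first result concerns the nearest-neighbor ferromagnetic Ising model on $\Z^d$, whose formal weight at inverse temperature $\beta>0$ is $\exp(\beta\sum_{u\sim v}x_ux_v)$ for $x\in\{-1,1\}^{\Z^d}$. Below the critical value $\beta_c(d)$ it has a unique Gibbs measure. Van den Berg and Steif~\cite{BS} coded this measure with exponential tails from an infinite-valued \iid\ process, and with no bound on the radius from a finite-valued one. Spinka~\cite{Sp1} obtained stretched-exponential tails from a finite-valued source with a sufficiently large alphabet, and asked whether exponential tails are possible. We show that they are, and we identify all the sources that can be used.

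\begin{theorem}\label{thm:ising}
Let $d\ge2$ and $0<\beta<\beta_c(d)$, and let $\mu$ be the Gibbs measure of the Ising model on $\Z^d$ at inverse temperature $\beta$. For an \iid\ process $Y$, the following are equivalent.
\begin{enumerate}[\quad(i)]
\item $H(Y_\zero)>h(\mu)$.
\item $\mu$ is a finitary factor of $Y$ with exponential tails.
\item $\mu$ is a finitary factor of $Y$ with finite expected coding volume.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $h(\mu)$ is less than one bit, a single fair coin per site suffices.
\end{remark}

\begin{remark}
No \iid\ source gives faster than exponential decay. Indeed, let $v:=(2r+1)e_1$. The variables $X_\zero\1_{\{R_\zero\le r\}}$ and $X_v\1_{\{R_v\le r\}}$ are independent, and their means are at most $\Pr(R>r)$ in absolute value. Hence $3\Pr(R>r)\ge\E X_\zero X_v\ge(\tanh\beta)^{2r+1}$, the last step by Griffiths' inequality.
\end{remark}

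The implication (i)$\Rightarrow$(ii) is a special case of our second result. It requires no Markov property or monotonicity, and nothing about the way in which the given coding reads its source.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $X$ be a finite-valued process on $\Z^d$. Suppose that $X$ has a coding from some \iid\ process whose radius satisfies a tail condition. Then $X$ has a coding whose radius satisfies the same tail condition from every \iid\ process $Y$ with $H(Y_\zero)>h(X)$.
\end{theorem}

Combining this with known codings from infinite-valued sources gives the following.

\begin{corollary}\label{cor:examples}
Each of the following is a finitary factor with exponential tails of every \iid\ process of strictly larger entropy:
\begin{enumerate}[\quad(a)]
\item the limiting distribution of an exponentially uniformly ergodic probabilistic cellular automaton, in the sense of~\cite{Sp1};
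\item a finite-valued translation-invariant Markov random field on $\Z^d$, $d\ge2$, with exponential strong spatial mixing, in the sense of~\cite{Sp2};
\item the ferromagnetic Potts model on $\Z^d$, $d\ge2$, at any $\beta<\beta_c$.
\end{enumerate}
\end{corollary}

The codings with exponential tails needed here are constructed in~\cite{Sp1}, \cite{Sp2} and~\cite{HS}, respectively. Class (a) includes the high-noise fields and the proper colorings treated in~\cite{Sp1}. The case $(\mathrm M_d)$ of Theorem~\ref{thm:main} applies, for example, to Faipeur's coding~\cite{Fa} of the long-range Ising model at very high temperature.

\smallskip\noindent
{\bf Background.}
Entropy does not increase under a coding, so $H(Y_\zero)\ge h(X)$ is always necessary. When $d=1$ and $X$ is \iid\ or a mixing finite Markov chain, Harvey, Holroyd, Peres and Romik~\cite{HHPR} showed that any entropy gap allows a coding with exponential tails. For general finitary factors, two results come closest to ours. Spinka~\cite{Sp1} turns a coding with exponential tails in both space and time into a coding from a finite-valued source, at the price of stretched-exponential tails. Meyerovitch and Spinka~\cite{MS} show that every finite-valued finitary factor of an \iid\ process can be coded from a source of nearly optimal entropy, with no bound on the radius.

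Theorem~\ref{thm:ising} and Corollary~\ref{cor:examples}(a) answer the first two questions in~\cite[Section~6]{Sp1}. The concluding section of~\cite{MS} asks whether nearly optimal entropy can be combined with stretched-exponential tails for the Ising model, and whether it can be achieved in general while keeping exponential tails. For finite-valued processes on $\Z^d$, Theorem~\ref{thm:main} gives positive answers.

At equal entropy, obstructions are known when both processes are \iid, notably those of Schmidt~\cite{Sch} for $d=1$ and of Gabor~\cite{Ga} for all $d$. Our proof of (iii)$\Rightarrow$(i) starts from an inequality of Gabor. It also extends Schmidt's theorem to $\Z^d$ (Remark~\ref{rem:schmidt}).

\smallskip\noindent
{\bf Notation.}
Distances and diameters are taken in the $\ell_\infty$-norm, and $e_1:=(1,0,\dots,0)$. A process is \emph{$\rho$-dependent} if its restrictions to sets at distance greater than $\rho$ are independent. Given a coding to an $S$-valued process $X$, we let $X^r_v:=X_v$ if $R_v\le r$ and $X_v^r:=\star$ otherwise, where $\star\notin S$. Thus $X^r_v$ is a function of the source on $B(v,r)$. Entropy is measured in bits, except in Section~\ref{sec:equal}, and $H_2$ is the binary entropy function. Constants $C_d,c_d>0$ depend only on $d$ and may change between occurrences.

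\smallskip\noindent
{\bf Organization.}
Section~\ref{sec:bits} collects tools for moving random bits. In Section~\ref{sec:general} we state a proposition on sampling a sparse set of missing values and deduce Theorem~\ref{thm:main} from it. The algorithm behind the proposition is described in Section~\ref{sec:algo} and analyzed in Section~\ref{sec:proof}. Section~\ref{sec:equal} treats equal entropy and completes the proof of Theorem~\ref{thm:ising}. Section~\ref{sec:open} lists open questions.

\section{Transporting random bits}\label{sec:bits}

\begin{lemma}\label{lem:compose}
Let $X'$ be countable-valued. If a coding from $X'$ to $X$ satisfies a tail condition and a coding from $Y$ to $X'$ has exponential tails, then their composition satisfies the same tail condition as the first.
\end{lemma}
\begin{proof}
If the two radii are $R'$ and $R''$, then the radius of the composition exceeds $2r$ with probability at most $\Pr(R'>r)+(2r+1)^d\,\Pr(R''>r)$.
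\end{proof}

\begin{theorem}[\cite{HHPR}]\label{thm:hhpr}
If $Y$ and $Z$ are finite-valued \iid\ processes with $H(Y_\zero)>H(Z_\zero)$, then $Z$ is a finitary factor of $Y$ with exponential tails.
\end{theorem}

This is proved in~\cite{HHPR} for $d=1$. For general $d$, apply it on each line parallel to $e_1$. It remains true if $Y$ is not finite-valued, since some finite-valued function of $Y_\zero$ still has entropy larger than $H(Z_\zero)$.

A \emph{sampler} for a law $\nu$ on a countable set reads fair bits one at a time and stops, after a number $N$ of bits having exponential tails, with an output of law $\nu$. Its \emph{cost} is $\E N$. By Knuth and Yao~\cite{KY}, a law $\nu$ supported on $n$ points has a sampler of cost at most $H(\nu)+2$, with $\Pr(N>j)\le n2^{-j}$. The \emph{geometric} law, with mass $2^{-i}$ at $i\ge1$, has a sampler of cost $2$.

The next lemma moves bits along lines, in the spirit of~\cite{BS,HHPR,Sp1}.

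\begin{lemma}\label{lem:lines}
Let $E$ be a finite-valued finitely dependent process. For each value $e$, let $\nu_e$ be a law with a sampler of cost $c(e)$. Given $E$, let $(\Sigma_v)_v$ be independent with $\Sigma_v\sim\nu_{E_v}$. If $\kappa>\E c(E_\zero)$, then there is a finite-valued \iid\ process $Z$, independent of $E$, with $H(Z_\zero)<\kappa$, and a coding from $(E,Z)$ to $(E,\Sigma)$ which preserves $E$ and has exponential tails.
\end{lemma}
\begin{proof}
Fix $\E c(E_\zero)<\kappa'<\kappa$. Let $Z_v$ be a uniform string of $m$ bits with probability $\kappa'/m$, and empty otherwise. Then $H(Z_\zero)=\kappa'+H_2(\kappa'/m)<\kappa$ for large $m$.

Each site $v$ runs the sampler for $\nu_{E_v}$. In round $j=0,1,\dots$, if it has not yet stopped, it reads in order the unread bits at $v+je_1$, until it stops or they run out. Different sites read different strings in a given round, and unread bits remain fair and independent given everything read so far. We may therefore realize the procedure by giving each site $w$ its own infinite stream of fair bits, independent of $E$ and of the lengths of the strings, and filling in each bit that $w$ reads from this stream. Let $N_w$ be the number of bits that the sampler at $w$ needs from its stream.

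If $v$ has not stopped by the end of round $n$, then all bits on the segment $J:=\{v,v+e_1,\dots,v+ne_1\}$ have been read by sites of $J$. Hence $\sum_{w\in J}N_w$ is at least the number of bits on $J$. The $N_w$ are finitely dependent, have exponential tails and have mean less than $\kappa'$. By Chernoff's bound, applied along residue classes, this event has probability exponentially small in $n$. So every sampler stops, and the outputs have the required law. Finally, by induction on $n$, the behavior of $v$ up to round $n$ depends only on $(E,Z)|_J$.
\end{proof}

\section{A general result and proof of Theorem~\ref{thm:main}}\label{sec:general}

Fix a coding from an \iid\ process $U$ to a process $X$ with values in a finite set $S$, and assume that its radius $R$ satisfies a tail condition. In particular,
\begin{equation}\label{eq:small-o}
r^d\,\Pr(R>r)\to0\qquad\text{as }r\to\infty.
\end{equation}
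A \emph{sketch at scale $\rho$} consists of processes $W$ and $V$ and a random set $F\subset\Z^d$ with the following properties, where all functions are the same for every $v$.
\begin{enumerate}[\quad(S1)]
\item $W$ is finite-valued and $\rho$-dependent, and $V$ is \iid\ and independent of $W$.
\item $U$ can be realized so that $U_v$ is a function of $(W,V)|_{B(v,\rho)}$.
\item $\1_F(v)$ is a function of $W|_{B(v,\rho)}$, and on $\{v\notin F\}$, so is $X_v$.
\end{enumerate}
The \emph{error} of the sketch is $\Pr(F\cap B(\zero,\rho)\ne\emptyset)$.

Thus $W$ gives $X$ outside $F$, while the values on $F$ depend on the hidden process $V$, which may have infinite entropy. The following proposition says that when $F$ is sparse, $V$ can be replaced by a process of small entropy.

\begin{proposition}\label{prop:sparse}
For every $\eta>0$ there are $\delta>0$ and $\rho_0$, depending on $\eta$ and on the given coding, such that the following holds. For any sketch at scale $\rho\ge\rho_0$ with error at most $\delta$, there is a finite-valued \iid\ process $Z$, independent of $W$, with $H(Z_\zero)\le\eta$, and a coding from $(W,Z)$ to $X$ whose radius satisfies the same tail condition as $R$.
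\end{proposition}

We apply the proposition twice, first to make the source finite-valued and then to reduce its entropy. Both sketches use the same random cells.

\subsection{Cells}
Let $T\ge1$ and let $L\ge4$ be even. For each $z\in\Z^d$ and each \emph{round} $t\in\{1,\dots,T\}$, mark $(z,t)$ independently with probability $L^{-d}$. Let $E_z\in\{0,1\}^T$ record the marks at $z$. Call $z$ a \emph{$t$-center} if it is the only site of $B(z,8L)$ marked in round $t$. Its \emph{cell} $Q_{z,t}$ is $B(z,L)$ with the boxes $B(z',L)$ around all centers $z'$ of earlier rounds removed. The cells are disjoint, and a site in no cell is \emph{uncovered}. The cell of a site $y$, if there is one, has its center and round determined by $E|_{B(y,9L)}$.

In each round, a given box of radius $L/2$ contains a center with probability at least $c_d$, and in that case all its sites are covered. Hence, for $K\ge1$,
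\begin{equation}\label{eq:uncovered}
\Pr\big(B(\zero,KL)\text{ contains an uncovered site}\big)\le C_dK^d(1-c_d)^T .
\end{equation}

\subsection{Reduction to a finite-valued source}

\begin{lemma}\label{lem:finite}
For any $\delta>0$ and $\rho_0$, there is a sketch at some scale $\rho\ge\rho_0$ with error at most $\delta$ in which $W$ is \iid
\end{lemma}

Keeping finitely many digits of $U$ predicts $X$ with high probability. The difficulty is that these digits need not show where the prediction fails. We therefore sample the remaining digits so that a failure must be announced by a rare independent coin. The thresholds used for this are reminiscent of Beck's approach to the local lemma~\cite{Be}, and the outcome is a local form of domination by a product measure~\cite{LSS}.

\begin{proof}
Writing $U_v$ as a function of a uniform variable does not increase the radius, so we may assume that $U_v$ is uniform on $[0,1)$. We use parameters $T,L$ and $\gamma,\zeta\in(0,1)$, to be chosen below, with $\theta:=(4L+1)^d\gamma<1$.

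Let $\tilde U_v$ and $U'_v$ be the integer and fractional parts of $2^mU_v$. They are independent, and $U'_v$ is uniform. By martingale convergence, for large $m$ there is an $(S\cup\{\star\})$-valued function $\tilde X_v$ of $\tilde U|_{B(v,L)}$ such that the event $\cB_v:=\{\tilde X_v\ne X^L_v\}$ has probability at most $\zeta$. This event depends only on $(\tilde U,U')|_{B(v,L)}$.

Let $\xi_{z,t}$ be Bernoulli$(\theta)$ variables, $1\le t\le T$, and let $V_{z,t}$ be uniform variables, $0\le t\le T$. We take these, $E$ and $\tilde U$ all independent, and set $W_z:=(E_z,\tilde U_z,(\xi_{z,t})_t)$ and $V_z:=(V_{z,t})_t$. We construct $U'$ on the cells, round by round. Let $M^t_v$ be the integral of $\1_{\cB_v}$ over the coordinates of $U'$ outside the cells of rounds $1,\dots,t$, with $\tilde U$ and the remaining coordinates held fixed. Call $v$ \emph{$t$-safe} if $M_v^t\le\gamma^{T+1-t}$.

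Consider a cell $Q=Q_{z,t}$. For $v\in B(z,2L)$, the box $B(v,L)$ meets no other cell of round $t$. So $M_v^t$ is a function of $U'|_Q$ and of earlier data, and its integral over $U'|_Q$ is $M^{t-1}_v$. Let $J\subset[0,1)^Q$ be the set of values of $U'|_Q$ for which some $(t-1)$-safe site of $B(z,2L)$ is not $t$-safe. By Markov's inequality, $\Leb(J)\le\theta$. Using $V_{z,t}$, sample $U'|_Q$ with density
\[
\frac{\1_{J^c}}{\Leb(J^c)}\quad\text{if }\xi_{z,t}=0,
\qquad\qquad
\frac1\theta\Big(1-(1-\theta)\frac{\1_{J^c}}{\Leb(J^c)}\Big)\quad\text{if }\xi_{z,t}=1.
\]
Both are probability densities, and their mixture is the constant $1$. Thus, given $E$, $\tilde U$ and the earlier rounds, the values on the cells of round $t$ are independent and uniform. At uncovered sites put $U'_v:=V_{v,0}$. Then $(\tilde U,U')$ has the correct law.

The value $U'_v$ at a site of $Q_{z,t}$ is a function of $(W,V)|_{B(v,13L)}$ and of the values of $U'$ from earlier rounds in $B(v,4L)$. Hence (S2) holds with $\rho:=13TL$.

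Put $v$ in $F$ if any of the following occurs: $\tilde X_v=\star$; $v$ is not $0$-safe; $B(v,L)$ contains an uncovered site; or $\xi_{z,t}=1$ for some $z\in B(v,2L)$ and some $t$. If $v\notin F$, then by induction $v$ is $t$-safe for every $t$, so that $\1_{\cB_v}=M^T_v\le\gamma<1$. Hence $X^L_v=\tilde X_v\ne\star$, and so $X_v=\tilde X_v$. This gives (S3). By~\eqref{eq:uncovered} and Markov's inequality, the error is at most
\[
C_dT^d(1-c_d)^T+(3\rho)^d\Big(\Pr(R>L)+\zeta+\zeta\gamma^{-T-1}+T(4L+1)^d\theta\Big).
\]
This is at most $\delta$ if we choose $T$ large, then $L\ge\rho_0$ large using~\eqref{eq:small-o}, then $\gamma$ small, and finally $\zeta$ small.
\end{proof}

\subsection{Reduction of the entropy}

\begin{lemma}\label{lem:entropy}
Suppose that $U$ takes values in a finite set $S'$. For any $\eta,\delta>0$ and $\rho_0$, there is a sketch at some scale $\rho\ge\rho_0$ with error at most $\delta$ in which $W$ is a finitary factor with exponential tails of a finite-valued \iid\ process of entropy at most $h(X)+4\eta$.
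\end{lemma}
\begin{proof}
We use parameters $T,L$ and $w:=\lfloor\lambda L\rfloor$, where $0<\lambda\le\frac14$. For a cell $Q$, define
\[
Q^\circ:=\{v\in Q:B(v,w)\subset Q\},\qquad \partial Q:=\{v\in Q:B(v,2w)\not\subset Q\}.
\]
The \emph{summary} of $Q$ is $\Sigma_Q:=(U|_{\partial Q},X^w|_{Q^\circ})$, which is a function of $U|_Q$. Take the marks $E$ independent of $U$. Let $W_z$ consist of $E_z$ and of the shapes and summaries of the cells centered at $z$, translated to the origin. Since $W_z$ depends only on $(E,U)|_{B(z,10L)}$, the process $W$ is $\rho$-dependent for $\rho:=20L$.

Given $W$, the restrictions of $U$ to the cells and to the uncovered sites are independent. Each has its original law, conditioned on the summary in the case of a cell. Sampling them with independent uniform variables $V$, placed at the centers and at the uncovered sites, gives (S1) and (S2).

Suppose that all sites of $B(v,w)$ are covered, and let $Q$ be the cell of $v$. If $v\in Q^\circ$, then $X^w_v$ is part of $\Sigma_Q$. Otherwise, every site of $B(v,w)$ lies in $\partial Q'$ for its own cell $Q'$, so the summaries contain $U|_{B(v,w)}$ and again determine $X^w_v$. Hence (S3) holds for
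\[
F:=\{v: B(v,w)\text{ contains an uncovered site, or }X^w_v=\star\},
\]
and the error is at most
\begin{equation}\label{eq:error2}
C_d(1-c_d)^T+(3\rho)^d\,\Pr(R>w).
\end{equation}

It remains to code $W$. Fix $\ell$ such that the entropy of $X$ on a cube of side $\ell$ is at most $(h(X)+\eta)\ell^d$, and assume $w\ge\ell$. Tile $\Z^d$ by such cubes. Every site of $Q\setminus\partial Q$ lies in a tile contained in $Q$. Also, $X^w_v$ is determined by $X_v$ and $\1_{\{R_v>w\}}$. So, for each fixed shape $Q$,
\[
H(\Sigma_Q)\le\big(h(X)+\eta+H_2(\Pr(R>w))\big)|Q|+|\partial Q|\log_2(|S||S'|).
\]
By stationarity, the expected total size of the cells centered at $\zero$ is the probability that $\zero$ is covered. Likewise, the expected total size of their sets $\partial Q$ is the probability that $\zero$ lies in some $\partial Q$. The latter event requires a mark at a site $z$ with $L-2w<\|z\|_\infty\le L+2w$, so its probability is at most $C_dT\lambda$. The expected cost of the Knuth--Yao samplers for the summaries at $\zero$ is therefore at most
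\begin{equation}\label{eq:cost}
h(X)+\eta+H_2(\Pr(R>w))+C_dT\lambda\log_2(|S||S'|)+2TL^{-d}.
\end{equation}
Choose $T$ large, then $\lambda$ small, and then $L\ge\rho_0$ large. By~\eqref{eq:small-o}, we can make~\eqref{eq:error2} at most $\delta$, \eqref{eq:cost} less than $h(X)+3\eta$, and $H(E_\zero)=TH_2(L^{-d})$ at most $\eta$. The marks and shapes form a finitely dependent process, computed from $E$ within a bounded radius, and given this process the summaries are independent. Lemma~\ref{lem:lines} now codes $W$ with exponential tails from $E$ and an independent finite-valued \iid\ process of entropy less than $h(X)+3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:finite} and Proposition~\ref{prop:sparse} give a coding of $X$ from a finite-valued \iid\ process which satisfies the given tail condition. Take this as the new coding, and fix $\eta>0$ with $h(X)+5\eta<H(Y_\zero)$. By Lemma~\ref{lem:entropy}, Proposition~\ref{prop:sparse} and Lemma~\ref{lem:compose}, there is a coding satisfying the tail condition from a finite-valued \iid\ process of entropy at most $h(X)+5\eta$. Compose it with the coding from $Y$ given by Theorem~\ref{thm:hhpr}.
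\end{proof}

\section{The algorithm}\label{sec:algo}

Fix a sketch $(W,V,F)$ at scale $\rho$, and set $r_k:=2^k\rho$. By (S2), $X^{r_k}_v$ is a function of $(W,V)|_{B(v,2r_k)}$. We fix a version of this function, the same for all $v$. We also identify $S\cup\{\star\}$ with a set of binary strings of some length $s$.

\subsection{Informal description}
The algorithm never generates $V$. It asks yes/no questions about $V$, and makes up each answer with the correct conditional probability. Each answer uses one geometric random variable, which we call a token. Since $F$ is sparse, the regions to which the questions refer form finite clusters, and the conditional probabilities can be computed inside a cluster.

At level $k$ we try to find the values $X_v$ with $R_v\le r_k$. Asking every unresolved site at every level could use too many tokens. So nearby sites are grouped, and we first ask whether at least half of the group would be resolved. Only then are its sites asked individually. In this way the individual questions take a bounded number of tokens per site of $F$, and the group questions have a summable density. Moreover, at most twice as many sites stay unresolved as is necessary.

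\subsection{Formal definition}
Let $\Pi\subset\Z^d$ contain each site independently with probability $\rho^{-1/2}$, independently of $(W,V)$. Place one \emph{public token} at each site of $\Pi$ and $2s$ \emph{private tokens} at each site of $F$. Given $(W,V,\Pi)$, the values of the tokens are independent and geometric. The \emph{input} is the process $I$ whose value at $v$ lists $W_v$, $\1_F(v)$, $\1_\Pi(v)$ and the values of the tokens placed at $v$.

The output at $v\notin F$ is given by (S3). The sites of $A_0:=F$ are initially \emph{active}. We proceed in levels $k=0,1,\dots$, and $A_k$ denotes the set of sites active at the start of level $k$. At that time each active site holds $2s$ unused private tokens.

Let $\cP_k$ be the finest partition of $\Z^d$ for which each box $B(v,2r_j)$, with $j\le k$ and $v\in A_j$, lies in a single \emph{class}. We will see that almost surely all classes are finite. At level $k$, the following is repeated in each class $C\in\cP_k$ until every site of $A_k\cap C$ has been put in a group. All choices are made in lexicographic order.
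\begin{enumerate}[\quad1.]
\item Take the first ungrouped site $u\in A_k\cap C$ as a \emph{leader}. Its \emph{group} $G$ consists of all ungrouped sites of $A_k\cap B(u,r_k)$.
\item If $B(u,r_k)$ contains no unused public token, we are done with $G$. Otherwise, use one to ask whether $X_v^{r_k}\ne\star$ for at least half of the sites $v\in G$. If the answer is no, we are done with $G$.
\item If the answer is yes, each $v\in G$ uses $s$ of its private tokens to ask for the $s$ bits of $X_v^{r_k}$. The sites with an answer other than $\star$ output it and become inactive. Each of the other sites takes over the $s$ remaining tokens of a different site of $G$ that has just become inactive.
\end{enumerate}
Every question asked in $C$, at this or an earlier level, concerns only $(W,V)|_C$, and tokens never leave their class.

We consider two ways of answering. In the \emph{true run}, the questions are answered from $(W,V)$, and the values of the tokens are ignored. In the \emph{simulated run}, $V$ is ignored. Instead, keeping $W$ fixed, let $a$ be the conditional probability that an independent copy of $V|_C$ answers yes to the present question, given that it reproduces all earlier answers in $C$. Write $a=\sum_{i\ge1}a_i2^{-i}$ with $a_i\in\{0,1\}$, using a fixed convention for dyadic numbers. If the token has value $i$, answer yes exactly when $a_i=1$. This happens with probability $a$.

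The simulated run is a translation-equivariant function of $I$, and it provides our coding. The true run is used only in the analysis.

\subsection{Comparison with earlier algorithms}
The algorithms of~\cite{BS,Sp1} transport the variables which the original coding reads. For coupling from the past, a radius $r$ involves about $r^{d+1}$ such variables. Moreover, $n$ steps of the algorithm of~\cite{Sp1} may look to a distance of order $n^2$. Here only information about $X$ and its radii is sampled, and the scales grow geometrically. Sampling from conditional laws on growing finite sets also underlies~\cite{Sp3}, where the sets are chosen in advance. Our classes depend on the answers, which keeps them small.

\section{Proof of Proposition~\ref{prop:sparse}}\label{sec:proof}

We first state four lemmas, then deduce the proposition, and then prove the lemmas. Let $\cH_k$ consist of $W$, $\Pi$ and all questions and answers of levels less than $k$. It determines $A_0,\dots,A_k$ and $\cP_k$.

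\begin{lemma}\label{lem:same-law}
If all classes in the true run are almost surely finite, then the simulated run is almost surely well defined, and $(\cH_k)_{k\ge0}$ has the same law in both runs.
\end{lemma}

A \emph{$k$-trail} is a finite sequence of boxes $B(v,2r_j)$ with $j\le k$, in which consecutive boxes intersect. We require $v\in A_j$ for each box, with at most one exception for each $j$. We identify a sequence of boxes with its union. Let $\Gamma_k(v)$ be the supremum of the diameters of the $k$-trails containing $v$.

\begin{lemma}\label{lem:local}
Suppose that almost surely the simulated run is well defined and every site eventually has an output. Let $R'$ be the radius of the resulting coding from $I$. Almost surely, $R'\le\rho$ if $\zero\notin F$, and $R'\le\Gamma_k(\zero)$ if $\zero\in F\setminus A_{k+1}$.
\end{lemma}

We control trails through local events of $(W,V,\Pi)$. Call $w\in\Z^d$ \emph{$k$-heavy} if $R_w>r_k$, or if $|\Pi\cap B(u,r_k)|\le2\cdot4^d2^{kd}$ for some $u\in B(w,r_k)$. This depends only on $(W,V,\Pi)|_{B(w,2r_k)}$. The mean of $|\Pi\cap B(u,r_k)|$ is at least $2^{kd}\sqrt\rho$. So, for $\sqrt\rho\ge4^{d+1}$, Chernoff's bound gives
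\begin{equation}\label{eq:heavy}
q_k:=\Pr(w\text{ is $k$-heavy})\le\Pr(R>r_k)+(3r_k)^de^{-2^k\sqrt\rho/8}.
\end{equation}

A \emph{block of level $j$} is a box $B(z,4r_j)$ with $z\in r_j\Z^d$. A block of level $0$ is \emph{bad} if $B(z,r_0)$ meets $F$. A block of level $j\ge1$ is \emph{bad} if $B(z,2r_j)$ contains a $(j-1)$-heavy site. In both cases this depends only on $(W,V,\Pi)|_{B(z,3r_j)}$. By (S1), disjoint blocks are therefore bad independently. If the error of the sketch is at most $\delta$, the probability $\epsilon_j$ that a block of level $j$ is bad satisfies
\begin{equation}\label{eq:bad}
\epsilon_0\le\delta,\qquad\epsilon_j\le(5r_j)^dq_{j-1}\quad(j\ge1).
\end{equation}
A \emph{$k$-chain} is a finite sequence of blocks of levels at most $k$, in which consecutive blocks intersect. We require all blocks to be bad, except for at most one \emph{free} block of each level. Let $D_k(w)$ be the supremum of the diameters of the $k$-chains that meet $B(w,r_k)$.

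\begin{lemma}\label{lem:true-run}
Suppose that the true run is defined up to the start of level $k$.
\begin{enumerate}[\quad(a)]
\item For $1\le j\le k$ and each group $G$ of level $j-1$, $|G\cap A_j|$ is at most twice the number of $(j-1)$-heavy sites in $G$.
\item If $v\in A_j$ with $j\le k$, then every block of level $j$ with center in $B(v,r_j)$ is bad. Consequently, $\Gamma_k(v)\le D_k(w)$ whenever $w\in B(v,r_k)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:chains}
For each $0<\alpha\le1$ there are $\epsilon,c,C>0$, depending only on $d$ and $\alpha$, such that the following hold for all $k,t\ge0$ and $w\in\Z^d$.
\begin{enumerate}[\quad(a)]
\item If $\epsilon_j\le\epsilon$ for all $j$, then $\Pr\big(D_k(w)>tr_k\,\big|\,(W,V,\Pi)|_{B(w,r_k)}\big)\le Ce^{-t}$.
\item If $\epsilon_j\le\epsilon\exp(-2^{\alpha j})$ for all $j$, then $\Pr(D_k(w)>t\rho)\le\exp(C2^{\alpha k}-ct^\alpha)$.
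\end{enumerate}
\end{lemma}

\subsection{Proof of the proposition}
By~\eqref{eq:small-o}, \eqref{eq:heavy} and~\eqref{eq:bad}, we have $\epsilon_j\to0$, and the hypothesis of Lemma~\ref{lem:chains}(a) holds once $\delta$ is small and $\rho_0$ is large. Under $(\mathrm E_\alpha)$ the same is true of the hypothesis of Lemma~\ref{lem:chains}(b).

Any two sites in the same class of $\cP_k$ lie on a common $k$-trail. So Lemmas~\ref{lem:true-run}(b) and~\ref{lem:chains}(a) show, by induction on $k$, that all classes of the true run are almost surely finite. Also $\Pr(\zero\in A_k)\le\epsilon_k\to0$, so every site eventually has an output. The output of the true run is $X$. By Lemma~\ref{lem:same-law}, the simulated run is a coding from $I$ to $X$. By the same lemma, probabilities involving the sets $A_k$ and the variables $\Gamma_k$ may be computed in the true run.

Suppose that $(\mathrm E_\alpha)$ holds. By Lemmas~\ref{lem:local}, \ref{lem:true-run}(b) and~\ref{lem:chains}(b), for $t\ge1$ and every $k$,
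\[
\Pr(R'>t\rho)\le\Pr(\zero\in A_{k+1})+\Pr(D_k(\zero)>t\rho)\le\exp(-2^{\alpha(k+1)})+\exp(C2^{\alpha k}-ct^\alpha).
\]
Taking $2^k$ comparable to a small multiple of $t$ shows that $R'$ satisfies $(\mathrm E_\alpha)$.

Suppose that $(\mathrm M_p)$ holds, and let $k\ge1$. By Lemma~\ref{lem:true-run}(a), we can assign each $v\in A_k$ to a $(k-1)$-heavy site $w$ in its group of level $k-1$, with at most two sites assigned to each $w$. Then $w\in B(v,r_k)$, and so, for every $n$,
\[
\sum_{v\in A_k\cap B(\zero,n)}\Gamma_k(v)^p\le2\sum_{w\in B(\zero,n+r_k)}\1_{\{w\text{ is $(k-1)$-heavy}\}}D_k(w)^p.
\]
Whether $w$ is $(k-1)$-heavy depends only on $(W,V,\Pi)|_{B(w,r_k)}$. By Lemma~\ref{lem:chains}(a), each term on the right has expectation at most $C'r_k^pq_{k-1}$, where $C'$ depends only on $d$ and $p$. The terms on the left come from a stationary field, so letting $n\to\infty$ gives $\E[\Gamma_k(\zero)^p\1_{\{\zero\in A_k\}}]\le2C'r_k^pq_{k-1}$. Lemma~\ref{lem:local} and~\eqref{eq:heavy} now yield
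\[
\E (R')^p\le\rho^p+\E D_0(\zero)^p+2C'\sum_{k\ge1}r_k^pq_{k-1}<\infty.
\]

It remains to produce $I$. The process $(W_v,\1_F(v),\1_\Pi(v))_v$ is finite-valued and finitely dependent, and is computed from $(W,\1_\Pi)$ within radius $\rho$. The expected cost of sampling the tokens at $\zero$ is at most $4s\delta+2\rho^{-1/2}$. By Lemma~\ref{lem:lines}, $I$ can be coded with exponential tails from $(W,Z)$, where $Z=(\1_\Pi,Z')$ is a finite-valued \iid\ process with
\[
H(Z_\zero)\le H_2(\rho^{-1/2})+4s\delta+3\rho^{-1/2}.
\]
This is at most $\eta$ when $\delta$ is small and $\rho_0$ is large. Lemma~\ref{lem:compose} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:same-law}}
We claim that in the true run, given $\cH_k$, the restrictions $V|_C$ for $C\in\cP_k$ are independent, and each has its original law conditioned on the answers obtained so far in $C$. For $k=0$ this holds because $V$ is independent of $(W,\Pi)$. Given $\cH_k$, the answers of level $k$ in $C$ are a finite-valued function of $V|_C$. Conditioning each of a family of independent variables on a function of itself preserves independence. Since $\cP_{k+1}$ is coarser than $\cP_k$ and is determined by $\cH_{k+1}$, the claim follows by induction.

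Thus, given $\cH_k$, the true answers of level $k$ are independent across classes. Within a class, each is yes with the conditional probability $a$ defined in Section~\ref{sec:algo}.

In the simulated run, different classes use disjoint sets of tokens, and each question uses a new token, selected on the basis of earlier answers only. So, by induction, the unused tokens are independent and geometric given $\cH_k$, and the answers of level $k$ have the same conditional law as in the true run. In particular, if $\cH_k$ has the same law in both runs, then level $k$ of the simulated run is almost surely well defined, and $\cH_{k+1}$ has the same law in both runs. \qed

\subsection{Proof of Lemma~\ref{lem:local}}
The first assertion is (S3). For the second, consider an input with $\zero\in F\setminus A_{k+1}$ and $\Gamma_k(\zero)\le n$, and a second input which agrees with it on $B(\zero,n)$. Assume that the run is well defined for both. It suffices to show that they give the same output at $\zero$.

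Using the partitions of the first run, set $\Delta_{-1}:=\Z^d\setminus B(\zero,n)$, and let $\Delta_j$ be the union of the classes of $\cP_j$ at distance at most $2r_j$ from $\Delta_{j-1}$. These sets increase with $j$. If $\zero\in\Delta_k$, we can pass from $\zero$ to $\Delta_{-1}$ through a class of $\cP_k$, a jump of length at most $2r_k$, a class of $\cP_{k-1}$, and so on. Covering each jump by an exceptional box gives a $k$-trail containing $\zero$ of diameter greater than $n$. Hence $\zero\notin\Delta_k$.

We show by induction on $j\le k$ that each class $C\in\cP_j$ outside $\Delta_j$ is also a class of the second run, and that the two runs coincide in $C$ up to the end of level $j$. The sets $A_0,\dots,A_j$ of the two runs agree outside $\Delta_{j-1}$. For $j=0$ this is because the inputs agree there, and for $j\ge1$ it follows from the induction hypothesis. Since $\dist(C,\Delta_{j-1})>2r_j$, the boxes $B(v,2r_i)$ with $i\le j$ and $v\in A_i$ that meet $C$ are the same in both runs. So $C$ is a class in both. The earlier levels coincide in $C$ by the induction hypothesis, and the inputs agree on $C$. Hence level $j$ coincides in $C$ as well. Apply this to the class of $\zero$ in $\cP_k$. \qed

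\subsection{Proof of Lemma~\ref{lem:true-run}}
(a) Let $i:=j-1$ and let $u$ be the leader of $G$. Suppose that $u$ finds a public token. If the answer in step 2 is no, then more than half of the sites of $G$ are $i$-heavy. If it is yes, then only $i$-heavy sites remain active.

Suppose that $u$ finds no public token. Every public token in $B(u,r_i)$ was then used by a leader of some level $l\le i$ lying in $B(u,2r_i)$. Leaders of level $l$ are at mutual distance greater than $r_l$, so there are at most $(4\cdot2^{i-l})^d$ of them in this box. Summing over $l$ gives $|\Pi\cap B(u,r_i)|\le2\cdot4^d2^{id}$, and so all sites of $G$ are $i$-heavy.

(b) For $j=0$ the first assertion is the definition. For $j\ge1$, part (a) gives a $(j-1)$-heavy site within distance $2r_{j-1}=r_j$ of $v$, and the assertion follows. Each box $B(v,2r_j)$ lies in a block of level $j$ with center in $B(v,r_j)$. Hence every $k$-trail lies in a $k$-chain. \qed

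\subsection{Proof of Lemma~\ref{lem:chains}}
(a) We adapt the renormalization of Gou\'er\'e~\cite{Go} so as to allow free blocks. Let $\cC_k(x)$ be the event that $B(x,50r_k)$ contains a $k$-chain of diameter at least $32r_k$, and let $\pi_k:=\sup_x\Pr(\cC_k(x))$. These events are independent when their boxes $B(x,50r_k)$ are disjoint. We note that
\begin{equation}\label{eq:subchain}
\text{if a $k$-chain of diameter at least $64r_k$ meets $B(x,r_k)$, then $\cC_k(x)$ occurs.}
\end{equation}
Indeed, start from a point $y$ of the chain in $B(x,r_k)$ and follow the chain until it first reaches distance $32r_k$ from $y$. The blocks used lie in $B(x,41r_k)$.

The free blocks of a $k$-chain have total diameter less than $16r_k$. So $\cC_k(x)$ requires a bad block, and $\pi_k\le C_1\epsilon$ for $k\le6$, where $C_1$ depends only on $d$.

Now suppose that $\cC_{k+7}(x)$ occurs and that $B(x,50r_{k+7})$ contains no bad block of level in $\{k+1,\dots,k+7\}$. Removing the free blocks of these levels splits the chain into at most eight $k$-chains, whose diameters sum to at least $16r_{k+7}$. One of them has diameter at least $2r_{k+7}=256r_k$. By~\eqref{eq:subchain}, $\cC_k(x_1)$ and $\cC_k(x_2)$ occur for two points $x_1,x_2\in r_k\Z^d\cap B(x,51r_{k+7})$ at distance greater than $100r_k$. Enlarging $C_1$, we obtain
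\[
\pi_{k+7}\le C_1\pi_k^2+C_1\epsilon.
\]
If $4C_1^2\epsilon\le1$, it follows that $\pi_k\le2C_1\epsilon$ for all $k$.

Suppose that $D_k(w)>tr_k$ with $t\ge64$. The chain then contains a lattice path from $B(w,r_k)$ whose endpoints are at distance at least $tr_k/2$. Round its sites down to $r_k\Z^d$ and erase loops. This gives a self-avoiding nearest-neighbor path in $r_k\Z^d$ with $\ell:=\lfloor t/2\rfloor$ vertices, starting in $B(w,2r_k)$. By~\eqref{eq:subchain}, $\cC_k(x)$ occurs at each of its vertices $x$. There are at most $5^d(2d)^\ell$ such paths. Each has at least $c_d\ell-1$ vertices whose boxes $B(x,50r_k)$ are disjoint from each other and from $B(w,r_k)$. The conditional probability in question is thus at most $5^d(2d)^\ell(2C_1\epsilon)^{c_d\ell-1}$, which is at most $Ce^{-t}$ for a small enough fixed $\epsilon$.

(b) Take a $k$-chain of diameter greater than $t\rho$ which meets $B(w,r_k)$. Go through its bad blocks in order of decreasing level, and keep a block if it is disjoint from those already kept. Every bad block of the chain lies in the enlargement $B(z,12r_j)$ of some kept block $B(z,4r_j)$. So, among the enlarged blocks and the free blocks, there is a sequence of distinct boxes, consecutive ones intersecting, which starts by meeting $B(w,r_k)$ and has diameter at least $t\rho/2$. Its levels $j_1,\dots,j_m$ satisfy $\sum_i2^{j_i}\ge t/48$, and hence
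\[
\sum_i2^{\alpha j_i}\ge(t/48)^\alpha.
\]

A box of radius at most $12r_j$ meets at most $(49\cdot2^j)^d$ enlarged blocks of any given level. The kept blocks are disjoint, so they are bad independently. With $g_j:=(49\cdot2^j)^d\exp(2^{\alpha j}/2)$, a union bound gives
\[
\Pr(D_k(w)>t\rho)\le e^{-(t/48)^\alpha/2}\,(49\cdot2^k)^d\sum\ \prod_{i\text{ bad}}g_{j_i}\epsilon_{j_i}\prod_{i\text{ free}}g_{j_i}.
\]
The sum is over finite sequences of levels in $\{0,\dots,k\}$, each labeled bad or free, with distinct free levels. For small $\epsilon$ we have $\sum_jg_j\epsilon_j\le\frac12$, so each run of consecutive bad entries contributes a factor of at most $2$. There are at most $k+2$ runs, and at most $(k+2)!$ choices for the ordered list of free levels. The sum is therefore at most $(k+2)!\,2^{k+2}\prod_{j\le k}g_j\le\exp(C2^{\alpha k})$, and (b) follows. \qed

\section{Sources of equal entropy and proof of Theorem~\ref{thm:ising}}\label{sec:equal}

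In this section logarithms and entropies are natural, and $\Lambda_m:=\{1,\dots,m\}^d$. Let $X$ be a process with values in a finite set $S$. Let $\phi_\zero$ be a real function on $S^{\Z^d}$ depending only on the coordinates in $B(\zero,1)$, with translates $\phi_v$. We assume that, uniformly in $x\in S^{\Z^d}$,
\begin{equation}\label{eq:gibbs}
\log\Pr(X|_{\Lambda_m}=x|_{\Lambda_m})=\sum_{v\in\Lambda_m}\phi_v(x)+O(m^{d-1}).
\end{equation}
This implies that $h(X)=-\E\phi_\zero(X)$.

\begin{proposition}\label{prop:renyi}
Assume~\eqref{eq:gibbs}. Let $Y$ be an \iid\ process with $H(Y_\zero)=h(X)$, and let $(\nu(a))_{a\in A}$ be the masses of the atoms of $Y_\zero$. If $X$ is a finitary factor of $Y$ with finite expected coding volume, then for every $t\in\R$,
\[
\log\sum_{a\in A}\nu(a)^t\le\liminf_{m\to\infty}\frac1{m^d}\log\sum_{x\in S^{\Lambda_m}}\Pr(X|_{\Lambda_m}=x)^t.
\]
\end{proposition}

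The first step of the proof adapts the torus model and the periodic-configuration inequality of Gabor~\cite[Section~2]{Ga}. The second step plants an arbitrary pattern in the torus. This reaches patterns of very small probability without any further assumption on $R$.

\begin{proof}
{\bf Step 1.} Let $\T:=(\Z/n\Z)^d$ and $r:=\lfloor n/4\rfloor$, with $n$ large. Regard $y\in A^\T$ as a periodic configuration, and apply the local rule defining $X^r$ at every site. Let $N(y)$ be the number of symbols $\star$ obtained on $\T$, and let $x(y)\in S^\T$ be the result of replacing them by a fixed element of $S$. Put
\[
\Delta(y):=\sum_{v\in\T}\big(\phi_v(x(y))-\log\nu(y_v)\big).
\]
If $Y$ agrees with $y$ within distance $r$ of $\Lambda_{jn}$, then almost surely $X$ agrees with $x(y)$ on $\Lambda_{jn}$, apart from a fixed set of $j^dN(y)$ sites. Compare the probabilities of these two events using~\eqref{eq:gibbs}, take logarithms, divide by $j^d$ and let $j\to\infty$. This gives $\Delta(y)\ge-CN(y)$, where $C$ depends only on $\phi_\zero$, $|S|$ and $d$.

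Let $\hat Y$ be \iid\ on $\T$ with marginal $\nu$. Then $\E N(\hat Y)=n^d\,\Pr(R>r)\to0$ as $n\to\infty$. Moreover, $\E\phi_v(x(\hat Y))=-h(X)+O(\Pr(R>r))$, so the equality of the entropies gives $\E\Delta(\hat Y)\to0$. Since $|\Delta|\le\Delta+2CN$, we conclude that $\E|\Delta(\hat Y)|\to0$.

{\bf Step 2.} Fix $\Lambda=\Lambda_m$ and $\xi\in A^\Lambda$. Obtain $\hat Y'$ from $\hat Y$ by overwriting its values on $\Lambda$ with $\xi$. This has the law of $\hat Y$ conditioned on an event whose probability is positive and does not depend on $n$. Hence $\E|\Delta(\hat Y')|\to0$ as well.

For $v\notin\Lambda$, the values $x(\hat Y)_v$ and $x(\hat Y')_v$ differ with probability at most $\Pr(R\ge\dist(v,\Lambda))$. The expected number of such sites is thus at most $\E[(m+2R)^d-m^d]=O(m^{d-1})$, uniformly in $n$ and $\xi$. So the sites outside $\Lambda$ contribute $O(m^{d-1})$ to $\E[\Delta(\hat Y')-\Delta(\hat Y)]$. As $n\to\infty$, a site $v\in\Lambda$ contributes in the limit $\E[\phi_v(X)\mid Y|_\Lambda=\xi]-\log\nu(\xi_v)$. The total tends to zero, and therefore, uniformly in $\xi$,
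\begin{equation}\label{eq:planted}
\E\Big[\sum_{v\in\Lambda}\phi_v(X)\ \Big|\ Y|_\Lambda=\xi\Big]=\sum_{v\in\Lambda}\log\nu(\xi_v)+O(m^{d-1}).
\end{equation}

{\bf Step 3.} By~\eqref{eq:gibbs}, Jensen's inequality conditionally on $Y|_\Lambda$, and~\eqref{eq:planted},
\[
\sum_{x\in S^\Lambda}\Pr(X|_\Lambda=x)^t=e^{O(m^{d-1})}\,\E\exp\Big((t-1)\sum_{v\in\Lambda}\phi_v(X)\Big)\ge e^{-O(m^{d-1})}\Big(\sum_{a\in A}\nu(a)^t\Big)^{m^d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
The measure $\mu$ is a finitary factor of an \iid\ process with exponential tails~\cite{BS}; see also~\cite[Section~2]{Sp1}. So (i) implies (ii) by Theorem~\ref{thm:main}, and (ii) clearly implies (iii). Since entropy does not increase under codings, it remains to rule out (iii) when $H(Y_\zero)=h(\mu)$.

Let $\psi(b)$, $b\in\R$, be the pressure of the Ising model. The logarithm of the partition function of $\Lambda_m$ at inverse temperature $b$ is $m^d\psi(b)+O(m^{d-1})$ for any boundary condition. Hence~\eqref{eq:gibbs} holds with $\phi_\zero(x)=\beta\sum_{i=1}^dx_\zero x_{e_i}-\psi(\beta)$, where $e_1,\dots,e_d$ is the standard basis. The right side in Proposition~\ref{prop:renyi} equals $\psi(t\beta)-t\psi(\beta)$. Define $k_a$ by $\nu(a)=e^{\beta k_a-\psi(\beta)}$. The proposition then reads
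\begin{equation}\label{eq:pressure}
\sum_{a\in A}e^{bk_a}\le e^{\psi(b)}\quad\text{for all }b\in\R,\qquad\text{with equality at }b=\beta.
\end{equation}
We use two standard consequences of the high-temperature expansion (see~\cite[Chapters~3 and~5]{FV}):
\[
e^{\psi(b)}=2+db^2+o(b^2)\ \text{ as }b\to0,\qquad\qquad e^{\psi(b)}\ge2(\cosh b)^d\ \text{ for }b\ge0.
\]
Taking $b=0$ in~\eqref{eq:pressure} gives $|A|\le2$, and $|A|=2$ because $\mu$ is not a point mass. Expanding~\eqref{eq:pressure} around $b=0$ shows that the two numbers $k_a$ are $\pm k$ with $k^2\le d$. At $b=\beta$ we get
\[
2(\cosh\beta)^d\le e^{\psi(\beta)}=2\cosh(k\beta)\le2\cosh(\sqrt d\,\beta).
\]
But $\tanh(\sqrt d\,b)<\sqrt d\tanh b$ for $d\ge2$ and $b>0$. Integrating over $b\in(0,\beta)$ gives $\cosh(\sqrt d\,\beta)<(\cosh\beta)^d$, a contradiction.
\end{proof}

\begin{remark}\label{rem:schmidt}
Every finite-valued \iid\ process satisfies~\eqref{eq:gibbs}, with $S$ the support of its marginal. Suppose that two such processes on $\Z^d$, with marginals $\nu$ and $\nu'$, are isomorphic, and that the isomorphism and its inverse have finite expected coding volume. Proposition~\ref{prop:renyi}, applied in both directions, gives $\sum_a\nu(a)^t=\sum_a\nu'(a)^t$ for all $t$. Hence $\nu=\nu'$ up to relabeling. For $d=1$ this is Schmidt's theorem~\cite{Sch}; the extension to $d\ge2$ was left open in~\cite{Ga}.
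\end{remark}

\section{Open questions}\label{sec:open}

We used the assumption $p\ge d$ to find sketches of small error and to keep the classes finite. Our method does not cover smaller moments, which are the relevant ones for the critical Ising model.

\begin{question}
Does Theorem~\ref{thm:main} hold for the condition $\E R^p<\infty$ when $0<p<d$?
\end{question}

Theorem~\ref{thm:ising} excludes a source of equal entropy only when the expected coding volume is required to be finite.

\begin{question}
Let $d\ge2$ and $0<\beta<\beta_c(d)$. Is the Ising measure a finitary factor of an \iid\ process of equal entropy? If so, which moments of the coding radius can be finite?
\end{question}

\begin{thebibliography}{99}

\bibitem{Be} J. Beck, \emph{An algorithmic approach to the Lov\'asz local lemma. I}, Random Structures Algorithms \textbf{2} (1991), 343--365.

\bibitem{BS} J. van den Berg and J. E. Steif, \emph{On the existence and nonexistence of finitary codings for a class of random fields}, Ann. Probab. \textbf{27} (1999), 1501--1522.

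\bibitem{Fa} C. Faipeur, \emph{Factor of i.i.d. with polynomial tails for the long-range Ising model}, arXiv:2609.18758.

\bibitem{FV} S. Friedli and Y. Velenik, \emph{Statistical mechanics of lattice systems}, Cambridge University Press, 2017.

\bibitem{Ga} U. Gabor, \emph{Moments of finitary factor maps between Bernoulli processes}, arXiv:2509.06018.

\bibitem{Go} J.-B. Gou\'er\'e, \emph{Subcritical regimes in the Poisson Boolean model of continuum percolation}, Ann. Probab. \textbf{36} (2008), 1209--1220.

\bibitem{HS} M. Harel and Y. Spinka, \emph{Finitary codings for the random-cluster model and other infinite-range monotone models}, Electron. J. Probab. \textbf{27} (2022); arXiv:1808.02333.

\bibitem{HHPR} N. Harvey, A. E. Holroyd, Y. Peres and D. Romik, \emph{Universal finitary codes with exponential tails}, Proc. Lond. Math. Soc. \textbf{94} (2007), 475--496.

\bibitem{KY} D. E. Knuth and A. C. Yao, \emph{The complexity of nonuniform random number generation}, in: Algorithms and complexity, Academic Press, 1976, 357--428.

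\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

\bibitem{MS} T. Meyerovitch and Y. Spinka, \emph{Entropy-efficient finitary codings}, arXiv:2201.06542.

\bibitem{Sch} K. Schmidt, \emph{Invariants for finitary isomorphisms with finite expected code lengths}, Invent. Math. \textbf{76} (1984), 33--40.

\bibitem{Sp1} Y. Spinka, \emph{Finitary coding for the sub-critical Ising model with finite expected coding volume}, Electron. J. Probab. \textbf{25} (2020), paper no.~8; arXiv:1801.02529.

\bibitem{Sp2} Y. Spinka, \emph{Finitary codings for spatial mixing Markov random fields}, Ann. Probab. \textbf{48} (2020); arXiv:1803.10578.

\bibitem{Sp3} Y. Spinka, \emph{Finitely dependent processes are finitary}, Ann. Probab. \textbf{48} (2020), 2088--2117.

\end{thebibliography}

\end{document}
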